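\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=22mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs,dsfont}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathds R}
\newcommand{\Cc}{\mathds C}
\newcommand{\Z}{\mathds Z}
\newcommand{\T}{\mathds T}
\newcommand{\bS}{\mathds S}
\newcommand{\Pp}{\mathds P}
\newcommand{\Ee}{\mathds E}
\newcommand{\I}{\mathds 1}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathscr D}
\newcommand{\F}{\mathscr F}
\newcommand{\sL}{\mathcal L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

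\title[A short proof of periodic homogenization]
{A short proof of periodic homogenization for non-symmetric
L\'evy-type processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the homogenization theorems of Chen, Chen, Kumagai
and Wang for non-symmetric L\'evy-type processes with periodic coefficients.
All five regimes (stable with $\alpha<1$, $\alpha=1$ or $\alpha>1$, critical,
and diffusive) follow from one elementary inequality for characteristic
functions, which also yields tightness. In the four non-diffusive regimes the
process has the same limit as the L\'evy process with averaged coefficients,
and no corrector is needed. The original assumption on the Poisson equation
can therefore be dropped in these regimes. In the diffusive regime it reduces
to the existence of the corrector that appears in the limiting covariance.

\bigskip

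\noindent\textbf{Keywords:} homogenization; L\'evy-type process; symbol;
exponential martingale

\medskip

\noindent\textbf{MSC 2020:} 60F17; 60G51; 60J76.
\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

A uniformly elliptic diffusion with smooth periodic coefficients, recentered by
its mean velocity, converges to Brownian motion under diffusive scaling
\cite{BLP,Bh}. Chen, Chen, Kumagai and Wang \cite{CCKW} found the corresponding
limits for jump processes with generator
\begin{equation}\label{e:L}
\sL f(x)=\int_{\R^d}\big(f(x+z)-f(x)-\nabla f(x)\cdot z\,\I_{\{|z|\le1\}}\big)
k(x,z)\,\Pi(dz)+b(x)\cdot\nabla f(x).
\end{equation}
There are five regimes, according to the tail of $\Pi$. Our aim is to derive
all of them from a single estimate.

We work in the setting of \cite{CCKW}. Periodic means $\Z^d$-periodic, and
periodic functions are identified with functions on $\T^d:=(\R/\Z)^d$. The
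measure $\Pi$ is an arbitrary L\'evy measure on $\R^d$, the drift $b$ belongs to
$C(\T^d;\R^d)$, and $k\ge0$ is a bounded Borel function, periodic in $x$, with
\begin{equation}\label{e:k}
\lim_{y\to x}\sup_{z\in\R^d}|k(y,z)-k(x,z)|=0,\qquad x\in\R^d.
\end{equation}
Let $(\sL,\D(\sL))$ be the closure of $(\sL,C^2(\T^d))$ in $C(\T^d)$. We always
assume the following.
\begin{itemize}\it
\item[\bf(A1)] $X=((X_t)_{t\ge0};(\Pp_x)_{x\in\R^d})$ is a c\`adl\`ag strong Markov
process, with natural filtration $(\F_t)$, such that
$f(X_t)-\int_0^t\sL f(X_s)\,ds$ is a $\Pp_x$-martingale for all
$f\in C_b^2(\R^d)$ and $x\in\R^d$.
\item[\bf(A2)] The projection of $X$ to $\T^d$ has an invariant probability
measure $\mu$, and for some $C_0,\lambda_1>0$,
$$
|\Ee_xf(X_t)-\mu(f)|\le C_0e^{-\lambda_1t}\|f\|_\infty,
\qquad x\in\R^d,\ t>0,\ f\in C(\T^d).
$$
\end{itemize}
In four of the five regimes, \cite{CCKW} imposes a third condition, which we do
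\emph{not} assume.
\begin{itemize}\it
\item[\bf(A3)] Each $f\in C(\T^d)$ with $\mu(f)=0$ equals $\sL\psi$ for exactly one
$\psi\in\D(\sL)$ with $\mu(\psi)=0$, and
$\|\psi\|_\infty+\|\nabla\psi\|_\infty\le C\|f\|_\infty$.
\end{itemize}

The proof in \cite{CCKW} expands the generator on test functions composed with
a corrector, proves tightness with cut-off functions, and identifies the limit
points by a two-scale ergodic lemma and a martingale problem. We know of no
other proof in the same generality. The main probabilistic alternative is to
show that the semimartingale characteristics converge and to apply
\cite[Theorem VIII.2.17]{JS}. It is used for stable limits in
\cite{F1,F2,HDS,San} and for the diffusive limit in \cite{SVW}. In these works,
too, an oscillating drift is removed by a sufficiently regular solution of a
Poisson equation. That the corrector leaves no trace in a stable limit was
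already seen by Franke \cite{F2}. For symmetric operators, convergence rates
are obtained with correctors in \cite{CCKW2}, and without them, by comparing
bilinear forms, in \cite{KNW}.

Our starting point is the symbol
\begin{equation}\label{e:q}
q(x,\xi):=i\xi\cdot b(x)+\int_{\R^d}
\big(e^{i\xi\cdot z}-1-i\xi\cdot z\,\I_{\{|z|\le1\}}\big)k(x,z)\,\Pi(dz)
\end{equation}
and the martingale $\exp\big(i\xi\cdot X_t-\int_0^tq(X_s,\xi)\,ds\big)$. Proving
limit theorems with such martingales is a classical idea; see Jacod,
K\l opotowski and M\'emin \cite{JKM} and \cite[Chapter VIII]{JS}. The
simplification comes from the way it is used.
\begin{itemize}
\item[(i)] The drift is left inside the exponential. However large it becomes
after scaling, it enters only $\Im q$ and does not affect the modulus of the
martingale. Its fluctuations, at space scale $1/\e$ and time scale $\rho$, are of
order $\e\sqrt\rho$, which tends to zero in every non-diffusive regime.
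\item[(ii)] The resulting estimate is uniform in the starting point. By the
strong Markov property it gives the finite-dimensional distributions and
tightness at once, and there are no limit points to identify.
\item[(iii)] In the diffusive regime the same estimate is applied with a smooth
approximation of the corrector in the phase. Neither a gradient bound nor an
It\^o formula for the corrector is needed.
\end{itemize}
Beyond textbook facts, the only probabilistic result we quote is Aldous'
tightness criterion, which \cite{CCKW} uses as well.

Theorems \ref{T:jump}, \ref{T:diff}, \ref{T:crit} and \ref{T:av} below contain,
respectively, Theorems 3.2 and 3.4, Theorem 4.1, Theorem 5.1, and Theorems 6.5
and 6.7 of \cite{CCKW}. These are all the main results of that paper. To
illustrate them we need some notation. Put
$$
\hat k(z):=\int_{\T^d}k(x,z)\,\mu(dx),\quad
b_R(x):=\int_{\{1<|z|\le R\}}z\,k(x,z)\,\Pi(dz),\quad
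\bar b:=\mu(b),\quad \bar b_R:=\mu(b_R),
$$
where $R=\infty$ is allowed if $\int_{\{|z|>1\}}|z|\,\Pi(dz)<\infty$. Given time
scales $\rho_\e>0$ and velocities $v_\e\in\R^d$ for $\e\in(0,1)$, let
\begin{equation}\label{e:Y}
Y^\e_t:=\e\big(X_{\rho_\e t}-X_0-\rho_\e t\,v_\e\big),\qquad t\ge0.
\end{equation}
We write $Y^\e\Rightarrow Z$ if, for every choice of starting points $x_\e$, the
law of $Y^\e$ under $\Pp_{x_\e}$ converges weakly as $\e\to0$ to the law of $Z$ in
the Skorohod space $\D([0,\infty);\R^d)$. For a fixed starting point the term
$\e X_0$ tends to zero and may be omitted, as it is in \cite{CCKW}. A L\'evy
process $Z$ has exponent $\Psi$ if $\Ee e^{i\xi\cdot Z_t}=e^{t\Psi(\xi)}$. For
$\alpha\in(0,2)$ and a finite measure $\varrho_0$ on $\bS^{d-1}$ we set, in polar
coordinates $z=r\theta$,
\begin{equation}\label{e:Pi0}
\Pi_0(dz):=\frac{dr\,\varrho_0(d\theta)}{r^{1+\alpha}},\qquad
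\big(v_\e,\chi(z)\big):=
\begin{cases}
(0,\,0),&0<\alpha<1,\\
(\bar b+\bar b_{1/\e},\,\I_{\{|z|\le1\}}),&\alpha=1,\\
(\bar b+\bar b_\infty,\,1),&1<\alpha<2.
\end{cases}
\end{equation}
The stable limits will have exponents of the form
\begin{equation}\label{e:Psi}
\Psi(\xi)=\int_{\R^d}\big(e^{i\xi\cdot z}-1-i\xi\cdot z\,\chi(z)\big)
\bar k_0(z)\,\Pi_0(dz).
\end{equation}
Here is the five-regime classification \cite[Example 1.1]{CCKW}, without
{\bf(A3)}.

\begin{example}\label{Ex}
Let $\Pi(dz)=r^{-1-\alpha}\,dr\,\varrho_0(d\theta)$ on $\{|z|>1\}$, with $\alpha>0$.
\begin{itemize}
\item[(i)] Let $\alpha<2$, $\rho_\e=\e^{-\alpha}$, and let $v_\e$ be as in
\eqref{e:Pi0}. If $k$ is continuous and periodic in both variables, then
$Y^\e\Rightarrow Z$, the $\alpha$-stable process with exponent \eqref{e:Psi} and
$$
\bar k_0(r\theta)=\int_{\T^d}\Big(\lim_{T\to\infty}\frac1T\int_0^T
k(x,s\theta)\,ds\Big)\mu(dx).
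$$
If $\varrho_0$-almost every $\theta$ is rationally independent (that is,
$n\cdot\theta\ne0$ for all $n\in\Z^d\setminus\{0\}$), one can take the constant
$\bar k_0=\int_{\T^d}\hat k(z)\,dz$. If $\varrho_0$ is absolutely continuous with
respect to surface measure, the convergence holds with this constant even
when $k$ is not continuous in $z$.
\item[(ii)] Let $\alpha=2$, $\rho_\e=\e^{-2}|\log\e|^{-1}$ and
$v_\e=\bar b+\bar b_\infty$. If $\hat k(z)\to k_0$ as $|z|\to\infty$, then
$Y^\e\Rightarrow B$, a Brownian motion with covariance
$k_0\int_{\bS^{d-1}}\theta\otimes\theta\,\varrho_0(d\theta)$.
\item[(iii)] Let $\alpha>2$, $\rho_\e=\e^{-2}$ and $v_\e=\bar b+\bar b_\infty$. If
$\psi\in\D(\sL)^d$ solves $\sL\psi=\bar b+\bar b_\infty-b-b_\infty$, then
$Y^\e\Rightarrow B$, a Brownian motion with covariance
$$
\int_{\T^d}\int_{\R^d}\big(z+\psi(x+z)-\psi(x)\big)^{\otimes2}
k(x,z)\,\Pi(dz)\,\mu(dx).
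$$
\end{itemize}
\end{example}

Section \ref{S:2} contains the basic inequality and its consequences. The
stable, diffusive and critical limits are deduced in Sections \ref{S:3},
\ref{S:4} and \ref{S:5}. Section \ref{S:6} verifies the averaging assumption of
Section \ref{S:3} for kernels that are periodic in $z$. Section \ref{S:7} proves
Example \ref{Ex} and exhibits a process for which {\bf(A3)} fails.

The symbols $O(\cdot)$ and $o(\cdot)$ refer to $\e\to0$. They, and the constants
$C$, may depend on the frequency $\xi$ but are uniform in $x$. For real
$g\in C(\T^d)$ we write $[g]:=\|g-\mu(g)\|_\infty$, so that
$[g]\le2\|g\|_\infty$.

\section{Preliminaries}\label{S:2}

\subsection{An elementary inequality}

\begin{lemma}\label{L:key}
Let $F\in C_b^2(\R^d;\Cc)$ satisfy $|F|\equiv1$ and $\sL F=qF$ for some
$q\in C(\T^d;\Cc)$. Then, with $C_1:=\sqrt{2C_0/\lambda_1}$, for all $x\in\R^d$ and
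$t\ge0$,
\begin{equation}\label{e:key}
\Big|\Ee_x\frac{F(X_t)}{F(x)}-e^{t\mu(q)}\Big|
\le C_1\sqrt t\,\Big([\Im q]+[\Re q]\,e^{t[\Re q]}\Big).
\end{equation}
\end{lemma}

\begin{proof}
By {\bf(A1)}, $M_t:=F(X_t)-\int_0^t(qF)(X_s)\,ds$ is a martingale. With
$V_t:=\exp(-\int_0^tq(X_s)\,ds)$, integration by parts gives
$d(F(X_t)V_t)=V_t\,dM_t$. As $F(X_t)V_t$ is bounded on bounded time intervals, it
is a martingale. Hence
$$
e^{t\mu(q)}=\Ee_x\Big[\frac{F(X_t)}{F(x)}\,e^{W}\Big],\qquad
W:=\int_0^t\big(\mu(q)-q(X_s)\big)\,ds,
$$
and the left side of \eqref{e:key} is at most
$$
\Ee_x|1-e^W|=\Ee_x\big|e^{-i\Im W}-e^{\Re W}\big|
\le\Ee_x|\Im W|+e^{t[\Re q]}\,\Ee_x|\Re W|.
$$
It remains to use the standard variance bound (as in \cite{F2,CCKW}). For real
$g\in C(\T^d)$ and $g_0:=g-\mu(g)$, the Markov property and {\bf(A2)} give
$$
\Ee_x\Big(\int_0^tg_0(X_s)\,ds\Big)^2
=2\int_0^t\!\int_s^t\Ee_x\big[g_0(X_s)\,\Ee_{X_s}g_0(X_{u-s})\big]\,du\,ds
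\le C_1^2\,t\,[g]^2.
$$
Take $g=\Im q$ and $g=\Re q$.
\end{proof}

\subsection{Consequences for the scaled processes}

We use Aldous' criterion in the following form; see \cite{Al} and
\cite[Theorems 16.10 and 16.11]{Ka}. \emph{Let $Y^n$ and $Z$ be c\`adl\`ag
$\R^d$-valued processes, and let the finite-dimensional distributions of $Y^n$
converge to those of $Z$. Suppose that
$Y^n_{\tau_n+\delta_n}-Y^n_{\tau_n}\to0$ in probability whenever the $\tau_n$ are
uniformly bounded stopping times of $Y^n$ and the constants $\delta_n>0$ tend
to $0$. Then $Y^n$ converges weakly to $Z$ in $\D([0,\infty);\R^d)$.}

\begin{lemma}\label{L:func}
Let $Y^\e$ be given by \eqref{e:Y}, and let $Z$ be a L\'evy process with exponent
$\Psi$. Then $Y^\e\Rightarrow Z$ provided that, for all $\xi\in\R^d$ and $T>0$,
$$
\Delta_\e(\xi,T):=\sup_{x\in\R^d,\ t\le T}
\big|\Ee_xe^{i\xi\cdot Y^\e_t}-e^{t\Psi(\xi)}\big|\longrightarrow0.
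$$
\end{lemma}

\begin{proof}
For a bounded stopping time $\tau$ of $Y^\e$ and $t\le T$, the strong Markov
property of $X$ gives
$$
\Big|\Ee_{x_\e}\big[e^{i\xi\cdot(Y^\e_{\tau+t}-Y^\e_\tau)}\,\big|\,
\F_{\rho_\e\tau}\big]-e^{t\Psi(\xi)}\Big|\le\Delta_\e(\xi,T).
$$
Let $0=t_0<\dots<t_l\le T$. Conditioning successively at $t_{l-1},\dots,t_0$, we
see that the joint characteristic functions of the increments of $Y^\e$ and of
$Z$ differ at $(\xi_1,\dots,\xi_l)$ by at most $\sum_j\Delta_\e(\xi_j,T)$. So the
finite-dimensional distributions converge. With $\tau=\tau_\e$ and
$t=\delta_\e\to0$, the same inequality shows that the characteristic function of
$Y^\e_{\tau_\e+\delta_\e}-Y^\e_{\tau_\e}$ tends to $1$ pointwise. This increment
therefore tends to $0$ in probability, and Aldous' criterion applies along every
sequence $\e_n\to0$.
\end{proof}

Averaging the symbol \eqref{e:q} against $\mu$ gives the L\'evy exponent
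$$
\bar q(\xi):=i\xi\cdot\bar b+\int_{\R^d}
\big(e^{i\xi\cdot z}-1-i\xi\cdot z\,\I_{\{|z|\le1\}}\big)\hat k(z)\,\Pi(dz).
$$
On time scales shorter than $\e^{-2}$, the next result lets us replace $X$ by the
L\'evy process with exponent $\bar q$. Put
$h(\e):=\int_{\R^d}(1\wedge\e^2|z|^2)\,\Pi(dz)$, and note that $h(\e)\to0$.

\begin{proposition}\label{P:comp}
Assume that $\e^2\rho_\e\to0$ and $\rho_\e h(\e)=O(1)$. If $Z$ is a L\'evy process
with exponent $\Psi$ and
$$
\Psi_\e(\xi):=\rho_\e\big(\bar q(\e\xi)-i\e\xi\cdot v_\e\big)\longrightarrow\Psi(\xi),
\qquad\xi\in\R^d,
$$
then $Y^\e\Rightarrow Z$.
\end{proposition}

\begin{proof}
The function $F(x)=e^{i\e\xi\cdot x}$ satisfies $\sL F=q_\e F$, where
$q_\e:=q(\cdot,\e\xi)\in C(\T^d;\Cc)$. Since $1-\cos u\le2\wedge u^2$, we have
$[\Re q_\e]\le Ch(\e)$. Thus
$$
\rho_\e[\Re q_\e]=O(1),\qquad
\sqrt{\rho_\e}\,[\Re q_\e]=O\big(\sqrt{h(\e)}\big)\to0.
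$$
For fixed $R\ge1$, the drift and the jumps of size at most $R$ contribute $O(\e)$
to $\Im q_\e$. By the Cauchy--Schwarz inequality,
$$
[\Im q_\e]\le C_R\,\e+C\int_{\{|z|>R\}}(1\wedge\e|z|)\,\Pi(dz)
\le C_R\,\e+C\sqrt{\Pi(|z|>R)\,h(\e)},
$$
with $C$ independent of $R$. Multiplying by $\sqrt{\rho_\e}$, and letting $\e\to0$
and then $R\to\infty$, we get $\sqrt{\rho_\e}\,[\Im q_\e]\to0$. Lemma \ref{L:key} at
time $\rho_\e t$ now shows that
$\Ee_xe^{i\xi\cdot Y_t^\e}-e^{t\Psi_\e(\xi)}\to0$ uniformly in $x\in\R^d$ and
$t\le T$. Lemma \ref{L:func} finishes the proof.
\end{proof}

\section{Homogenization: jump scalings}\label{S:3}

Fix $\alpha\in(0,2)$ and a finite measure $\varrho_0$ on $\bS^{d-1}$. In this
section the large jumps are governed by
\begin{equation}\label{e:tail}
\Pi(dz)=\frac{\varrho_0(d\theta)+\kappa(r,d\theta)}{r\varphi(r)}\,dr
\quad\text{on }\{|z|>1\}.
\end{equation}
Here $\kappa$ is a signed kernel and $\varphi:(1,\infty)\to(0,\infty)$ is an
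increasing function such that
\begin{equation}\label{e:rv}
\lim_{r\to\infty}|\kappa|(r,\bS^{d-1})=0,\qquad
\lim_{s\to\infty}\frac{\varphi(sr)}{\varphi(s)}=r^\alpha
\quad\text{for all $r>1$ (hence for all $r>0$)}.
\end{equation}
The averaging assumption is that, for some bounded Borel function $\bar k_0\ge0$,
\begin{equation}\label{e:av}
\lim_{\e\to0}\int f(z)\,\hat k(z/\e)\,\Pi_0(dz)=\int f(z)\,\bar k_0(z)\,\Pi_0(dz),
\qquad f\in C_c(\R^d\setminus\{0\}).
\end{equation}

\begin{remark}\label{R:av}
(1) The averaging assumption of \cite{CCKW} provides a bounded function
$\bar k\ge0$ with
\begin{equation}\label{e:avu}
\lim_{\e\to0}\sup_{x\in\R^d}\Big|\int_{\{r\le|z|\le R\}}f(x,z)
\big(k(x/\e,z/\e)-\bar k(x/\e,z)\big)\,\Pi_0(dz)\Big|=0
\end{equation}
for all $0<r<R$ and all bounded $f$ such that the functions $f(x,\cdot)$ are
uniformly equicontinuous. Taking $f$ independent of $x$ and integrating the
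variable $x/\e$ against $\mu$ gives \eqref{e:av} with
$\bar k_0(z)=\int_{\T^d}\bar k(x,z)\,\mu(dx)$. So our hypotheses follow from those
of \cite[Section 3]{CCKW}.

(2) Since $\hat k$ and $\bar k_0$ are bounded, \eqref{e:av} extends by density to
all $f\in L^1(\Pi_0)$.

(3) For $s>0$ we have
$\int f(sz)\hat k(z/\e)\,\Pi_0(dz)=s^\alpha\int f(z)\hat k(z/(s\e))\,\Pi_0(dz)$.
Letting $\e\to0$ shows that the measure $\bar k_0\Pi_0$ is homogeneous of degree
$-\alpha$. Thus \eqref{e:Psi} is the exponent of a (possibly degenerate)
$\alpha$-stable process.
\end{remark}

\begin{theorem}\label{T:jump}
Assume \eqref{e:tail}--\eqref{e:av}. Let $\rho_\e=\varphi(1/\e)$, and let $v_\e$ and
$\chi$ be as in \eqref{e:Pi0}. Then $Y^\e\Rightarrow Z$, where $Z$ is the
$\alpha$-stable L\'evy process with exponent \eqref{e:Psi}.
\end{theorem}

\begin{proof}
We check the hypotheses of Proposition \ref{P:comp}. Let $(p,p')$ be $(1,0)$,
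$(2,0)$ or $(2,1)$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. Then
$p'<\alpha<p$, and
$$
g(z):=e^{i\xi\cdot z}-1-i\xi\cdot z\,\chi(z)\quad\text{satisfies}\quad
|g(z)|\le C\big(|z|^p\wedge|z|^{p'}\big).
$$
In particular $g\in L^1(\Pi_0)$. Choose $\eta>0$ with
$p'<\alpha-\eta<\alpha+\eta<p$. By \eqref{e:rv} and Potter's bound for regularly
varying functions \cite[Theorem 1.5.6]{BGT}, there is $R>1$ such that
\begin{equation}\label{e:potter}
|\kappa|(s,\bS^{d-1})\le1,\qquad
\frac{\varphi(s)}{\varphi(sr)}\le C\max\{r^{-\alpha-\eta},r^{-\alpha+\eta}\}
\qquad\text{whenever }s,\,sr\ge R.
\end{equation}
(In \cite{CCKW} such a bound on $\varphi$ is among the hypotheses.) The case $sr=R$
gives $\e^p\rho_\e\to0$, and so $\e^2\rho_\e\to0$. The case $s=R$ shows that
$b_\infty$ is well defined when $\alpha>1$.

The image of the measure $\rho_\e\I_{\{|z|>R\}}\Pi(dz)$ under $z\mapsto\e z$ is
$$
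\Pi_\e(dz):=\I_{\{r>\e R\}}\frac{\varphi(1/\e)}{\varphi(r/\e)}
\big(\varrho_0(d\theta)+\kappa(r/\e,d\theta)\big)\frac{dr}r .
$$
By \eqref{e:rv}, \eqref{e:potter} and dominated convergence in the variable $r$,
\begin{equation}\label{e:tv}
\int\big(|z|^p\wedge|z|^{p'}\big)\,|\Pi_\e-\Pi_0|(dz)\longrightarrow0.
\end{equation}
It follows that
$\rho_\e h(\e)=O(\e^2\rho_\e)+\int(1\wedge|z|^2)\,\Pi_\e(dz)=O(1)$. Next,
$$
\bar q(\e\xi)-i\e\xi\cdot v_\e=\int_{\{|z|>R\}}g(\e z)\,\hat k(z)\,\Pi(dz)+O(\e^p).
$$
Indeed, for $\alpha\ge1$ the left side is exactly
$\int_{\R^d}g(\e z)\hat k(z)\,\Pi(dz)$, by the choice of $v_\e$. For $\alpha<1$ the
drift and the jumps of size at most $R$ contribute $O(\e)$. Multiplying by
$\rho_\e$, and using \eqref{e:tv} and then Remark \ref{R:av}(2), we obtain
\[
\Psi_\e(\xi)=\int g(z)\hat k(z/\e)\,\Pi_\e(dz)+o(1)
=\int g(z)\hat k(z/\e)\,\Pi_0(dz)+o(1)\longrightarrow\Psi(\xi).\qedhere
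\]
\end{proof}

\section{Homogenization: diffusive scaling}\label{S:4}

Let $m(dx,dz):=k(x,z)\,\Pi(dz)\,\mu(dx)$. For $f\in C(\T^d;\R^d)$ put
$$
w_f(x,z):=z+f(x+z)-f(x),\qquad
A_f:=\int w_f\otimes w_f\,dm\quad\text{if }w_f\in L^2(m).
$$

\begin{theorem}\label{T:diff}
Assume that $\int_{\R^d}|z|^2\,\Pi(dz)<\infty$. Let $\rho_\e=\e^{-2}$ and
$v_\e=v:=\bar b+\bar b_\infty$, and suppose that $\psi\in\D(\sL)^d$ solves
\begin{equation}\label{e:cell}
\sL\psi=v-b-b_\infty.
\end{equation}
Then $w_\psi\in L^2(m)$, and $Y^\e\Rightarrow B$, where $B$ is a Brownian motion with
covariance matrix $A_\psi$.
\end{theorem}

The right side of \eqref{e:cell} is continuous and has $\mu$-mean zero, so
{\bf(A3)} supplies such a $\psi$. The change of variables $x\mapsto x+\psi(x)$ is
the classical one of \cite{BLP,Bh}, and the energy identity in step (1) is a
standard tool for approximating correctors; see \cite[Chapter 2]{KLO}.

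\begin{proof}
(1) For $u\in C^2(\T^d)$ we have $\mu(\sL u)=0$: divide
$\Ee_xu(X_t)-u(x)=\int_0^t\Ee_x\sL u(X_s)\,ds$ by $t$, and let $t\to\infty$ using
{\bf(A2)}. Hence, for $u\in C^2(\T^d;\R^d)$,
$$
\int|u(x+z)-u(x)|^2\,dm=\mu\big(\sL|u|^2-2u\cdot\sL u\big)=-2\mu(u\cdot\sL u).
$$
By the definition of $\D(\sL)$ there are $f_n\in C^2(\T^d;\R^d)$ with $f_n\to\psi$
and $\sL f_n\to\sL\psi$ uniformly. Taking $u=f_n-f_l$ shows that $(w_{f_n})$ is a
Cauchy sequence in $L^2(m)$. Its pointwise limit is $w_\psi$, so
$w_\psi\in L^2(m)$ and $A_{f_n}\to A_\psi$.

(2) Fix $f=f_n$; the $O$-terms in this step may depend on $n$. Let
$F(x):=e^{i\e\xi\cdot(x+f(x))}$. From \eqref{e:L} we get $\sL F=q_\e F$, where
$$
q_\e(x)=i\e\xi\cdot(b+b_\infty+\sL f)(x)
+\int_{\R^d}\big(e^{i\e\xi\cdot w_f}-1-i\e\xi\cdot w_f\big)k(x,z)\,\Pi(dz).
$$
By \eqref{e:cell}, $b+b_\infty+\sL f=v+\sL f-\sL\psi$, and this function has
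$\mu$-mean $v$. Since $|w_f|\le(1+\|\nabla f\|_\infty)|z|$, the integral is
continuous in $x$ and is $O(\e^2)$. Thus
$$
[\Re q_\e]=O(\e^2),\qquad
[\Im q_\e]\le\e|\xi|\,\|\sL f-\sL\psi\|_\infty+O(\e^2),
$$
and by dominated convergence
$\e^{-2}(\mu(q_\e)-i\e\xi\cdot v)\to-\frac12\xi\cdot A_f\xi$. As $f$ is bounded,
$$
e^{i\xi\cdot Y_t^\e}=e^{-it\xi\cdot v/\e}\,\frac{F(X_{t/\e^2})}{F(X_0)}+O(\e).
$$
Apply Lemma \ref{L:key} at time $t/\e^2$. With
$\Psi(\xi)=-\frac12\xi\cdot A_\psi\xi$, it gives
$$
\limsup_{\e\to0}\Delta_\e(\xi,T)\le
C_1\sqrt T\,|\xi|\,\|\sL f_n-\sL\psi\|_\infty
+\frac T2\big|\xi\cdot(A_{f_n}-A_\psi)\xi\big|.
$$
The left side does not depend on $n$, and the right side tends to $0$ by step
(1). Lemma \ref{L:func} now applies.
\end{proof}

\section{Homogenization: critical cases}\label{S:5}

Let $\phi$ be a positive function with $\phi(\e)\to\infty$ as $\e\to0$. Suppose that
\begin{equation}\label{e:c1}
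\begin{gathered}
\int_{\{|z|\le1/\e\}}|z|^2\,\Pi(dz)=O(\phi(\e)),\\
\gamma(\e):=\e\int_{\{|z|\le1/\e\}}|z|^3\,\Pi(dz)
+\frac1\e\int_{\{|z|>1/\e\}}|z|\,\Pi(dz)=o(\phi(\e)),
\end{gathered}
\end{equation}
so that in particular $b_\infty$ is well defined, and that the following limit
exists:
\begin{equation}\label{e:c2}
A:=\lim_{\e\to0}\frac1{\phi(\e)}\int_{\{|z|\le1/\e\}}(z\otimes z)\,\hat k(z)\,\Pi(dz).
\end{equation}

\begin{theorem}\label{T:crit}
Assume \eqref{e:c1} and \eqref{e:c2}. Let $\rho_\e=\e^{-2}\phi(\e)^{-1}$ and
$v_\e=\bar b+\bar b_\infty$. Then $Y^\e\Rightarrow B$, where $B$ is a Brownian motion
with covariance matrix $A$.
\end{theorem}

\begin{proof}
We have $\e^2\rho_\e=1/\phi(\e)\to0$ and
$$
\rho_\e h(\e)\le\frac1{\phi(\e)}
\Big(\int_{\{|z|\le1/\e\}}|z|^2\,\Pi(dz)+\gamma(\e)\Big)=O(1).
$$
The function $e^{i\e\xi\cdot z}-1-i\e\xi\cdot z$ equals
$-\frac12\e^2(\xi\cdot z)^2+O(\e^3|z|^3)$ for $|z|\le1/\e$, and is $O(\e|z|)$ for
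$|z|>1/\e$. Integrating it against $\rho_\e\hat k(z)\,\Pi(dz)$ gives
$$
\Psi_\e(\xi)=-\frac1{2\phi(\e)}\int_{\{|z|\le1/\e\}}(\xi\cdot z)^2\,\hat k(z)\,\Pi(dz)
+O\Big(\frac{\gamma(\e)}{\phi(\e)}\Big)\longrightarrow-\frac12\,\xi\cdot A\xi.
$$
The assertion follows from Proposition \ref{P:comp}.
\end{proof}

\section{Sufficient conditions for the averaging assumption}\label{S:6}

For kernels that are periodic in $z$ we verify the uniform condition
\eqref{e:avu}, and with it \eqref{e:av}. The radial means are found by Weyl's
argument with trigonometric polynomials, as in \cite[Lemma 6.4]{CCKW}. In
part (ii) the density of $\varrho_0$ need not be bounded, as it must be in
\cite[Theorem 6.7]{CCKW}.

\begin{theorem}\label{T:av}
Suppose that $k$ is periodic in $z$ as well as in $x$.
\begin{itemize}
\item[\rm(i)] If $k$ is continuous, then
$\bar k(x,r\theta):=\lim_{T\to\infty}\frac1T\int_0^Tk(x,s\theta)\,ds$ exists for all
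$x$ and $\theta$, equals $\int_{\T^d}k(x,y)\,dy$ when $\theta$ is rationally
independent, and satisfies \eqref{e:avu}.
\item[\rm(ii)] If $\varrho_0$ is absolutely continuous with respect to surface
measure, then \eqref{e:avu} holds with $\bar k(x,z):=\int_{\T^d}k(x,y)\,dy$.
\end{itemize}
\end{theorem}

There are no rationally dependent directions if $d=1$. For $d\ge2$ they form a
countable union of $(d-2)$-dimensional spheres, which has Hausdorff dimension
$d-2$ and is countable if $d=2$.

\begin{proof}
Let $U$ be $C(\T^d;\Cc)$ in case (i), and the space of bounded Borel functions on
$\T^d$ in case (ii), with the supremum norm. For $u\in U$, let $\bar u(r\theta)$ be
$\lim_{T\to\infty}\frac1T\int_0^Tu(s\theta)\,ds$ in case (i), and $\int_{\T^d}u$ in
case (ii). For $u(z)=e^{2\pi in\cdot z}$, $n\in\Z^d$, the limit equals
$\I_{\{n\cdot\theta=0\}}$. Since trigonometric polynomials are dense, it exists for
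every continuous $u$, and it equals $\int_{\T^d}u$ for rationally independent
$\theta$.

With $K:=\{r\le|z|\le R\}$, consider the bilinear forms
$$
B_\e(g,u):=\int_Kg(z)\big(u(z/\e)-\bar u(z)\big)\,\Pi_0(dz),\qquad
g\in C(K),\ u\in U.
$$
Their norms are at most $2\Pi_0(K)$. We claim that $B_\e(g,u)\to0$. In case (i) it
suffices to take $u(z)=e^{2\pi in\cdot z}$. The integrand vanishes on the rays
with $n\cdot\theta=0$, and the integral along any other ray tends to $0$ by the
Riemann--Lebesgue lemma. Dominated convergence in $\theta$ proves the claim. In
case (ii), $B_\e(g,u)=\int G(z)(u(z/\e)-\bar u)\,dz$ for some $G\in L^1(\R^d)$. If
$G$ is replaced by the indicator of a box, this integral is $O(\e)$, because
complete period cells contribute zero. Such indicators span a dense subspace
of $L^1(\R^d)$, and the claim follows again.

Being uniformly bounded, the forms $B_\e$ converge to $0$ uniformly on products of
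relatively compact sets. The set $\{f(x,\cdot)|_K:x\in\R^d\}$ is relatively compact
in $C(K)$ by the Arzel\`a--Ascoli theorem, and $\{k(x,\cdot):x\in\T^d\}$ is compact
in $U$ by \eqref{e:k}. This proves \eqref{e:avu}.
\end{proof}

\section{Examples and comments}\label{S:7}

\subsection{The five regimes}

\begin{proof}[Proof of Example $\ref{Ex}$]
(i) Apply Theorem \ref{T:jump} with $\varphi(r)=r^\alpha$ and $\kappa=0$. Condition
\eqref{e:av} and the formulas for $\bar k_0$ come from Theorem \ref{T:av} and Remark
\ref{R:av}(1).

(ii) Take $\phi(\e)=|\log\e|$. Then $\gamma(\e)=O(1)$ and
$\int_{\{|z|\le1/\e\}}|z|^2\,\Pi(dz)=O(\phi(\e))$. Up to $o(1)$, the quotient in
\eqref{e:c2} is
$$
\frac1{|\log\e|}\int_1^{1/\e}\!\int_{\bS^{d-1}}(\theta\otimes\theta)\,
\hat k(r\theta)\,\varrho_0(d\theta)\,\frac{dr}r
\longrightarrow k_0\int_{\bS^{d-1}}\theta\otimes\theta\,\varrho_0(d\theta).
$$
So Theorem \ref{T:crit} applies.

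(iii) Here $\Pi$ has a finite second moment, and Theorem \ref{T:diff} applies.
\end{proof}

\subsection{A comment on assumption {\bf(A3)}}

Dropping {\bf(A3)} does enlarge the class of processes. Take $d=1$, $b=0$,
$k(x,z)=2+\sin2\pi x$ and $\Pi(dz)=\I_{\{z>1\}}z^{-1-\alpha}\,dz$ with
$\alpha\in[1,2]$. Then $\sL$ generates a pure jump process whose jump rate lies
between two positive constants, and {\bf(A1)} holds. Consider the event that
there is exactly one jump before time $1$ and that its size lies in $(1,2)$. It
shows that the law of $X_1$ modulo $1$ dominates a fixed positive multiple of
Lebesgue measure, whatever the starting point. This is Doeblin's condition,
which gives {\bf(A2)}. On the other hand, $\sL$ maps periodic Lipschitz
functions to Lipschitz functions, so {\bf(A3)} fails for every continuous $f$
with $\mu(f)=0$ that is not Lipschitz. The scaling limits of these processes are
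given by Example \ref{Ex}(i) and (ii), although they lie outside the hypotheses
of \cite{CCKW}.

\end{document}
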